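\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.09in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ep}{\varepsilon}

\title[Nodal sets by interpolation of the metric]{Nodal sets on Gevrey and quasianalytic manifolds by interpolation of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hezari's upper bounds for nodal sets of eigenfunctions on Gevrey and Denjoy--Carleman manifolds. It interpolates the metric instead of the eigenfunction, and needs no estimates for high derivatives of eigenfunctions.
\end{abstract}

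\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of dimension $n$, the function $\psi_\lambda\not\equiv0$ is a real solution of $-\Delta_g\psi_\lambda=\lambda\psi_\lambda$, and $Z_{\psi_\lambda}$ is its zero set. Yau \cite{Y} conjectured that $\Hn(Z_{\psi_\lambda})\le C\sqrt\lambda$. This holds for analytic metrics by Donnelly and Fefferman \cite{DF}, and Logunov \cite{Lo} obtained a polynomial bound for smooth ones. Recent preprints \cite{OA} announce that Yau's bound holds on smooth surfaces but can fail for smooth metrics in dimensions three, four and five. For the classes between analytic and smooth, Hezari \cite{He} proved the three theorems below. The purpose of this note is to give them a simpler proof.

The main one concerns Gevrey metrics:

\begin{theo}\label{main}
If $(M,g)$ is of Gevrey class $G^s$, $s\ge1$, then for all eigenvalues $\lambda\ge0$,
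$$\Hn(Z_{\psi_\lambda})\le C\lambda^{s/2},$$
with $C$ depending only on $(M,g)$ and $s$.
\end{theo}

For the quasianalytic class $C^\M$ with $\M_k=(\log(k+e))^k$, the loss is logarithmic:

\begin{theo}\label{quasi}
If $(M,g)$ is in this class, then $\Hn(Z_{\psi_\lambda})\le C\sqrt\lambda\,\log(\lambda+e)$.
\end{theo}

The general statement, with the terminology of Section \ref{background}, is:

\begin{theo}\label{general}
If $(M,g)$ is of class $C^\M$, where $\M$ is regular and has moderate growth, then for $\lambda\ge1$,
$$\Hn(Z_{\psi_\lambda})\le C\sqrt\lambda\,\big(\M_{\lfloor\sqrt\lambda\rfloor}\big)^{1/\lfloor\sqrt\lambda\rfloor}.$$
\end{theo}

The proof in \cite{He} combines ultradifferentiable hypoellipticity, the Remez inequality of Logunov and Malinnikova \cite{LM1}, and an iterated subdivision of segments. The closest work to ours is that of Li \cite{Li}, who lowers the exponent in Theorem \ref{main} for $s>1$, and the power of the logarithm in Theorem \ref{quasi}, using Logunov's cube counting. We do not recover those improvements. Li's local estimate \cite[Lemmas 3.2 and 3.3]{Li} and the doubling inequality of \cite{DF} already imply the three theorems, and this is the simplest earlier route that we know. Its main technical step is a bound for the derivatives of the solution of order about $\sqrt\lambda$, obtained by iterating Caccioppoli's inequality on nested balls and applying the Sobolev embedding.

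Both earlier proofs thus estimate high derivatives of $\psi_\lambda$ and then apply Rolle's theorem or interpolation to $\psi_\lambda$. We dispense with this step. The value of a harmonic function at the center of a ball is a holomorphic function of the metric, and moving the center along a line amounts to moving the metric along a curve. Given $p$ zeros on the line, we replace this curve by its interpolation polynomial. The result is a bounded holomorphic function of one variable with the same zeros, to which Jensen's inequality applies. Elliptic theory enters this argument only through the Schauder estimates of order two. The regularity class enters only through its definition: we use neither hypoellipticity nor closure of the class under products, inverses or compositions.

The other ingredients are known. Working at the scale where the metric obeys analytic bounds up to order $p$, and using doubling at that scale, is as in \cite{Li}. Measuring a nodal set along lines through points where the function is large is familiar from the analytic case \cite[Section 4.2]{LM2}, and was used for Gevrey equations in \cite[Lemma 3.4]{CKL} and \cite{Li}. Turning a translation into a parameter of the equation is the ``parameter trick'' for proving analyticity \cite{An,EPS}. The new point is to interpolate in that parameter.

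\section{Ultradifferentiable metrics and two classical estimates}\label{background}

\subsection{The regularity classes}
Let $\M=(\M_k)_{k\ge0}$ be a positive sequence. A smooth function $f$ on an open subset of $\R^n$ is of class $C^\M$ if on each compact subset there are constants $C_0,A_0\ge1$ with
\begin{equation}\label{class}
|\partial^\alpha f|\le C_0A_0^{|\alpha|}\,|\alpha|!\,\M_{|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
The Gevrey class $G^s$ is the case $\M_k=k!^{s-1}$. We say that $(M,g)$ is of class $C^\M$ if it has an atlas whose transition maps and metric coefficients $g_{ij}$ are of that class. The sequence $\M$ is \emph{regular} if $\M_0=1$, it is nondecreasing and logarithmically convex, and $\sup_{k\ge1}(\M_{k+1}/\M_k)^{1/k}<\infty$. It has \emph{moderate growth} if $\M_{j+k}\le H^{j+k}\M_j\M_k$ for some $H$ and all $j,k$.

\subsection{The doubling inequality}
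Donnelly and Fefferman \cite{DF} (see also \cite[Section 2.5]{LM2}) proved that on any smooth closed connected $(M,g)$, for all geodesic balls,
\begin{equation}\label{doubling}
\sup_{B_g(x,2r)}|\psi_\lambda|\le e^{C\sqrt\lambda}\sup_{B_g(x,r)}|\psi_\lambda|,\qquad C=C(M,g).
\end{equation}
Iterating this down from a ball containing $M$ shows that $\psi_\lambda$ vanishes to finite order at every point.

\subsection{Schauder estimates}\label{schauder}
Let $D$ be the closed unit ball of $\R^{n+1}$, and let $C^{2,1/2}_0(D)$ consist of the functions in $C^{2,1/2}(D)$ that vanish on $\partial D$. Let $\gamma$ be a smooth metric on $2D$ with $\gamma\ge\kappa^{-1}I$ and $\|\gamma\|_{C^2(2D)}\le\kappa$. The following hold with $C=C(n,\kappa)$, for real and hence for complex functions \cite[Theorems 3.7, 6.6, 6.14 and Corollary 6.3]{GT}.
\begin{itemize}
\item[(a)] The map $\Delta_\gamma:C_0^{2,1/2}(D)\to C^{1/2}(D)$ has an inverse of norm at most $C$.
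\item[(b)] If $u$ is smooth and $\Delta_\gamma u=0$ on $2D$, then $\|u\|_{C^{2,1/2}(D)}\le C\sup_{2D}|u|$.
\end{itemize}

\section{Proof in the Gevrey case}

\subsection{A bound for an arbitrary smooth metric}
Write $B(x,r)$ for Euclidean balls in $\R^n$, and $B_r=B(0,r)$. Fix finitely many charts whose ranges contain $\overline{B_3}$ and whose unit balls $B_1$ cover $M$. If $(M,g)$ is of class $C^\M$, we take translates and dilates of charts of its atlas. Let $\omega_p$ be the least number $\omega\ge1$ such that, in all these charts,
\begin{equation}\label{omega}
\sup_{B_3}|\partial^\alpha g_{ij}|\le\omega^{|\alpha|}\,|\alpha|!\qquad\text{for }1\le|\alpha|\le p .
\end{equation}
From now on constants depend only on $(M,g)$, the charts and the regularity class. In particular they do not depend on $p$ or $\lambda$. If $\lambda=0$ the nodal set is empty, so we assume that $\lambda$ is at least the first positive eigenvalue $\lambda_1$.

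\begin{prop}\label{smooth}
For any smooth $(M,g)$ there are constants $L$ and $C$ such that
$$\Hn(Z_{\psi_\lambda})\le C\,p\,\omega_p\qquad\text{for every integer }p\ge L\sqrt\lambda .$$
\end{prop}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Since $k!\le p^k$ for $k\le p$, the bounds \eqref{class} with $\M_k=k!^{s-1}$ give $\omega_p\le C_0A_0\,p^{s-1}$. Take $p=\lceil L\sqrt\lambda\,\rceil\le C\sqrt\lambda$ in Proposition \ref{smooth}.
\end{proof}

\subsection{Radial projections and the proof of Proposition \ref{smooth}}
We work in one of the charts. The key lemma, proved in the next section, says that $\psi_\lambda$ is small at the end of a short segment with many zeros.

\begin{lemm}\label{key}
There are constants $\delta\in(0,\frac14]$ and $C_1$ with the following property. Let $p\ge3$, $r=1/(2\omega_p)$, $x\in B_2$ and $\xi\in S^{n-1}$. If $\psi_\lambda(x+rt\xi)=0$ for $p$ distinct values of $t\in(0,\delta]$, then
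$$|\psi_\lambda(x)|\le C_1e^{\sqrt\lambda-p}\sup_{B(x,2r)}|\psi_\lambda| .$$
\end{lemm}

\begin{proof}[\textbf{Proof of Proposition \ref{smooth}}]
Put $r=1/(2\omega_p)$ and $\rho=\delta r/5$. Take a maximal $\rho$-separated subset of $B_{3/2}$, and for each of its points $z$ choose a point $x$ at which $|\psi_\lambda|$ attains its maximum over $\overline{B(z,\rho)}$. The chosen points form a set $X\subset B_2$ with at most $C\rho^{-n}$ elements, and every point of $B_{3/2}$ is within $2\rho$ of $X$.

The ratio $r/\rho$ is fixed, and Euclidean and geodesic balls are comparable. So a bounded number of applications of \eqref{doubling} gives a constant $K$ such that
$$0<\sup_{B(x,2r)}|\psi_\lambda|\le\sup_{B(z,3r)}|\psi_\lambda|\le e^{K\sqrt\lambda}|\psi_\lambda(x)|\qquad(x\in X).$$
As $\lambda\ge\lambda_1$, we can fix $L$ so that $p\ge L\sqrt\lambda$ implies $p\ge3$ and $C_1e^{(K+1)\sqrt\lambda-p}<1$. By Lemma \ref{key},
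\begin{equation}\label{rays}
\text{every segment of length $5\rho$ starting at a point of $X$ contains fewer than $p$ zeros.}
\end{equation}

Let $Z=Z_{\psi_\lambda}\cap B_1$. Since zeros have finite order, $Z$ is covered by the countably many smooth hypersurfaces $\{\partial^\alpha\psi_\lambda=0,\ \nabla\partial^\alpha\psi_\lambda\ne0\}$. Split $Z$ into disjoint Borel pieces, each lying in one of them, and let $\nu(y)$ be the corresponding unit normal at $y\in Z$. Some $x\in X$ is within $2\rho$ of $y+3\rho\,\nu(y)\in B_{3/2}$. Hence $Z$ is covered by the sets
$$Z_x=\{y\in Z:\ |y-x|\le5\rho,\ \ |\nu(y)\cdot(y-x)|\ge\rho\},\qquad x\in X .$$
On $Z_x$ the radial projection $y\mapsto(y-x)/|y-x|$ has tangential Jacobian
$$\frac{|\nu(y)\cdot(y-x)|}{|y-x|^n}\ge5^{-n}\rho^{1-n},$$
and by \eqref{rays} it takes each value fewer than $p$ times. The area formula \cite[\S3.2]{Fe}, applied to each piece and summed, gives $\Hn(Z_x)\le5^n\rho^{n-1}p\,\Hn(S^{n-1})$. Summing over $X$,
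$$\Hn(Z)\le Cp/\rho\le C'p\,\omega_p .$$
The Euclidean and Riemannian Hausdorff measures are comparable in each chart, so it remains only to sum over the charts.
\end{proof}

\section{Proof of smallness at the end of a segment with many zeros}

Let $\mathcal S$ be the Banach space of complex symmetric $(n+1)\times(n+1)$ matrix functions of class $C^2$ on $D$, with norm $\|\sigma\|=\max_{i,j,\,|\alpha|\le2}\sup_D|\partial^\alpha\sigma_{ij}|$. For $\sigma\in\mathcal S$ with nowhere vanishing determinant, define $\Delta_\sigma=\sum\sigma^{ij}(\partial_i\partial_j-\sum_k\Gamma^k_{ij}\partial_k)$ by the formulas used for a real metric. We first record that harmonic extension is holomorphic in the metric.

\begin{lemm}\label{holo}
Let $\gamma$ and $\kappa$ be as in Section \ref{schauder}, and let $u$ be smooth with $\Delta_\gamma u=0$ on $2D$. There are $\ep,C>0$, depending only on $n$ and $\kappa$, and a holomorphic function $F$ on $\{\sigma\in\mathcal S:\|\sigma-\gamma\|<\ep\}$ such that $|F|\le C\sup_{2D}|u|$ and
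\begin{equation}\label{F}
F(\sigma)=v(0)\quad\text{whenever }v\in C^{2,1/2}(D),\ \ \Delta_\sigma v=0,\ \ v=u\text{ on }\partial D .
\end{equation}
\end{lemm}

\begin{proof}
The coefficients of $\Delta_\sigma$ are polynomials in the entries of $\sigma$, their first derivatives, and $1/\det\sigma$. So for small $\ep$ the operator $\Delta_\sigma:C^{2,1/2}(D)\to C^{1/2}(D)$ depends holomorphically on $\sigma$ and differs from $\Delta_\gamma$ by at most $C\ep$ in norm. By (a) and a Neumann series, its restriction to $C_0^{2,1/2}(D)$ has a uniformly bounded inverse $G_\sigma$, holomorphic in $\sigma$. Put $F(\sigma)=(u-G_\sigma\Delta_\sigma u)(0)$. The bound on $F$ follows from (b). For $v$ as in \eqref{F} we have $u-v=G_\sigma\Delta_\sigma u$, so $F(\sigma)=v(0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{key}}]
We rescale and pass to the usual harmonic lift. For $y=(y',y_{n+1})\in2D$ put
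$$u(y)=e^{r\sqrt\lambda\,y_{n+1}}\,\psi_\lambda(x+ry'),\qquad
\gamma(y)=\begin{pmatrix}g(x+ry')&0\\0&1\end{pmatrix}.$$
Then $\Delta_\gamma u=0$, and \eqref{omega} gives
\begin{equation}\label{gamma}
|\partial^\alpha\gamma_{ij}|\le|\alpha|!\qquad\text{for }1\le|\alpha|\le p .
\end{equation}
Thus Lemma \ref{holo} applies with $\kappa$ independent of $p$, $x$ and $\lambda$. Since $2r\le1$, it yields a function $F$ with
\begin{equation}\label{bound}
|F|\le Ce^{\sqrt\lambda}\sup_{B(x,2r)}|\psi_\lambda| .
\end{equation}

Next we move the center of $D$. Identify $\xi$ with $(\xi,0)\in\R^{n+1}$, and for $0\le t\le\frac14$ let
$$\Theta_t(y)=y+t(1-|y|^2)\xi,\qquad
\gamma_t=\Theta_t^*\gamma=(d\Theta_t)^{T}(\gamma\circ\Theta_t)\,d\Theta_t .$$
On each chord of $D$ parallel to $\xi$, the map $\Theta_t$ has derivative at least $\frac12$ and fixes the endpoints. So it is a diffeomorphism of $D$ equal to the identity on $\partial D$. The function $u\circ\Theta_t$ is therefore harmonic for $\gamma_t$ and equals $u$ on $\partial D$. By \eqref{F},
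\begin{equation}\label{identity}
F(\gamma_t)=u(t\xi)=\psi_\lambda(x+rt\xi)\qquad\text{whenever }\|\gamma_t-\gamma\|<\ep .
\end{equation}
By \eqref{gamma}, the function $\partial_t^j(\gamma\circ\Theta_t)=(1-|y|^2)^j(\partial_\xi^j\gamma)\circ\Theta_t$ has norm at most $C^{j+1}(j+2)!$ in $\mathcal S$ for $0\le j\le p-2$. Since $d\Theta_t$ is affine in $t$, Leibniz's rule gives a constant $A$ such that
\begin{equation}\label{curve}
\|\partial_t^k\gamma_t\|\le A^kk!\qquad\text{for }1\le k\le p-2,\ \ 0\le t\le\tfrac14 .
\end{equation}
Fix $\delta\in(0,\frac14]$ so small that $\sum_{k\ge1}(4A\delta)^k<\ep$.

Finally we interpolate. Let $t_0=0$, and let $t_1,\dots,t_{p-2}\in(0,\delta]$ be $p-2$ of the given zeros. Newton's interpolation polynomial for $t\mapsto\gamma_t$ at these nodes is
$$\sigma(t)=\gamma+\sum_{k=1}^{p-2}c_k\,(t-t_0)\cdots(t-t_{k-1}),$$
where $c_k\in\mathcal S$ is the divided difference at $t_0,\dots,t_k$. A $k$th divided difference of a real function is a value of its $k$th derivative divided by $k!$. Applying this to each $\partial_y^\alpha(\gamma_t)_{ij}(y)$, $|\alpha|\le2$, we get $\|c_k\|\le A^k$ from \eqref{curve}. Hence for \emph{complex} $t$ with $|t|<3\delta$,
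$$\|\sigma(t)-\gamma\|\le\sum_{k\ge1}(4A\delta)^k<\ep .$$
So $f(t)=F(\sigma(t))$ is holomorphic in the disc $|t|<3\delta$. Since $\sigma(t_j)=\gamma_{t_j}$, identity \eqref{identity} shows that $f(0)=\psi_\lambda(x)$ and $f(t_1)=\dots=f(t_{p-2})=0$. Jensen's inequality gives
$$|\psi_\lambda(x)|\le\sup|f|\,\prod_{j=1}^{p-2}\frac{t_j}{3\delta}\le3^{2-p}\sup|F|,$$
and the lemma follows from \eqref{bound}.
\end{proof}

\section{Proof for Denjoy--Carleman metrics}

If $\M_k^{1/k}$ is nondecreasing and at least $1$, then $\M_k\le\M_p^{k/p}$ for $k\le p$, so \eqref{class} gives $\omega_p\le C_0A_0\M_p^{1/p}$. By Proposition \ref{smooth},
\begin{equation}\label{DC}
\Hn(Z_{\psi_\lambda})\le C\,p\,\M_p^{1/p}\qquad\text{for every integer }p\ge L\sqrt\lambda .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{quasi}}]
Here $\M_k^{1/k}=\log(k+e)$. Take $p=\lceil L\sqrt\lambda\,\rceil$ in \eqref{DC}.
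\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{general}}]
For a regular sequence, $\M_1\ge\M_0=1$ and logarithmic convexity make $\M_k^{1/k}$ nondecreasing and at least $1$, so \eqref{DC} applies. Let $N=\lfloor\sqrt\lambda\rfloor$, fix an integer $m\ge0$ with $2^m\ge2L$, and take $p=2^mN\ge L\sqrt\lambda$. Moderate growth gives $\M_{2k}^{1/(2k)}\le H\M_k^{1/k}$ for all $k\ge1$. Therefore $p\,\M_p^{1/p}\le(2H)^m\sqrt\lambda\,\M_N^{1/N}$.
\end{proof}

\end{document}
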